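# Higher order concentration on Stiefel and Grassmann manifolds from one Lipschitz function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the higher order concentration theorems of Götze and Sambale for Stiefel and Grassmann manifolds, with the same or better constants. The proof applies ordinary Lipschitz concentration once, to the logarithm of a weighted sum of the squared norms of the derivatives. It needs no logarithmic Sobolev inequality, no estimate on the growth of moments, and no induction on the order.

## 1. The theorem

Let $n\ge 3$ and $1\le d<n$. Let $M$ be one of the manifolds
$$W=\{A\in\mathbb R^{n\times d}:A^TA=I_d\},\qquad G=\{AA^T:A\in W\}.$$
Matrices carry the Hilbert–Schmidt norm $|\cdot|$, and $M$ carries the induced Riemannian metric. "Lipschitz" refers to geodesic distance. The symbols $\mathbb P$, $\mathbb E$ refer to the uniform distribution.

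We write $\nabla f$ and $f''$ for the intrinsic gradient and Hessian. Thus, for a tangent vector $Z$, the vector $f''Z$ is the tangential part of the directional derivative $\partial_Z\nabla f$. If $f$ is defined near $M$ in the ambient space, $f^{(\ell)}$ is its $\ell$-th Euclidean derivative, and $\|f^{(\ell)}\|_{\rm op}$ is its norm as an $\ell$-linear form.

Let $a_1,\dots,a_k>0$. We treat two settings together.

* **Intrinsic.** Here $k=2$, $f\in C^2(M)$, $\ \mathbb E|\nabla f|^2\le a_1^2$, and $\|f''\|_{\rm op}\le a_2$ on $M$.
* **Euclidean.** Here $k\ge1$, $f$ is $C^k$ near $M$, $\ \mathbb E\|f^{(\ell)}\|_{\rm op}^2\le a_\ell^2$ for $1\le \ell<k$, and $\|f^{(k)}\|_{\rm op}\le a_k$ on $M$.

**Theorem.** *Let $\sigma>0$ satisfy $\sigma^2\ge 4/(n-2)$. In either setting, suppose $\mathbb Ef=0$.*

**(a)** *If $a_\ell\le\sigma^{k-\ell}$ for $1\le\ell\le k$, then*
$$\mathbb E\exp\Big(\frac{|f|^{2/k}}{8e\sigma^2}\Big)\le2 .$$

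**(b)** *Put $c=32$ if $k\ge2$ and $c=2$ if $k=1$. For all $t\ge0$,*
$$\mathbb P(|f|\ge t)\le2\exp\Big(-\frac1{c\,\sigma^2}\min_{1\le\ell\le k}\Big(\frac t{a_\ell}\Big)^{2/\ell}\Big).$$

**(c)** *In the intrinsic setting,*
$$(n-2-\kappa d)\,\mathbb E|\nabla f|^2\le\kappa\,\mathbb E\|f''\|_{\rm HS}^2 .$$
*This holds on $W$ with $\kappa=4$ if $\mathbb E\nabla f=0$, and on $G$ with $\kappa=8$ without that condition.*

### Relation to the original statements

The theorem contains all parts of Theorems 1.1–1.4 of Götze and Sambale [GS]. Take $\sigma^2=4/(n-2)$ on $W$ and $\sigma^2=8/(n-2)$ on $G$.

* Their parts (1) are exactly (a).
* Their parts (2) are (b) with the larger constant $c=e^2k^2/\log2$, which exceeds $10k^2$.
* Their parts (3) follow by using (c) to choose $a_1$. They have the larger values $\kappa=8$ on $W$ and $\kappa=16$ on $G$, and assume $\mathbb E\nabla f=0$ on both. As there, this is of use only when $n-2-\kappa d>0$.

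If one of the norms vanishes, let the corresponding $a_\ell$ decrease to $0$.

The Hessian in [GS] is defined as the matrix $B$ of least Hilbert–Schmidt norm such that
$$f(y)=f(x)+\langle\nabla f(x),y-x\rangle+\tfrac12\langle B(y-x),y-x\rangle+o(|y-x|^2),\qquad y\in M.$$
This agrees with ours. Geodesics have normal acceleration, so $y=\exp_xv$ satisfies $y-x=v+N+O(|v|^3)$, where $N=O(|v|^2)$ is normal to $M$ at $x$. The expansion therefore says exactly that $\langle Bv,v\rangle=\langle f''v,v\rangle$ for tangent $v$. The smallest such $B$ is $f''$ extended by zero.

### Previous proofs

The proof in [GS] follows the scheme of [BGS]; see also [AW] and, for the sphere, [BCG]. It has four steps:

1. Transfer the logarithmic Sobolev inequality from $SO(n)$ to $M$.
2. Deduce the $L^p$ inequalities of Aida and Stroock [AS].
3. Iterate them over the order of the derivatives.
4. Convert the growth of moments into exponential integrability and tail bounds.

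For the intrinsic statements, [GS] also computes the slope of the nonsmooth function $|\nabla f|$ by matrix calculus, separately on $W$ and $G$ (Sections 2–5 and the appendix there). The most streamlined account I know is Sambale's survey [Sa]. It keeps the four steps and the factor $k^2$, and allows $L^1$ norms of the intermediate derivatives.

It is known that Lipschitz concentration alone can give bounds of higher order. Adamczak [Ad] treats quadratic forms by restricting to a set where the gradient is small, extending from that set, and comparing quantiles and means. Louart [Lo] derives multilevel bounds for functions with random Lipschitz constants. Concentration of log-Lipschitz functions is also a known tool; see [Mi].

### What is new

The new step is the observation that, for every $r>0$, the function
$$\log\Big(f^2+r^2\|f^{(1)}\|_{\rm op}^2+\dots+r^{2k-2}\|f^{(k-1)}\|_{\rm op}^2+r^{2k}a_k^2\Big)$$
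is $(2/r)$-Lipschitz on all of $M$. I know of no earlier use of this function. It replaces steps 2–4, and it needs no truncation or extension. Its intrinsic version is $C^1$, so the slope of $|\nabla f|$ never has to be studied. Step 1 is replaced by two weaker classical inequalities, which are proved in the appendix.

The better constants, and the removal of the centring condition on $G$, are by-products.

## 2. The first order input

For every $L$-Lipschitz $F$ with $L>0$, and every $u>0$,
$$\mathbb P\big(F\ge\mathbb EF+L\sigma\sqrt u\big)\le e^{-u/2}.\tag{1}$$
For every $C^1$ function $F$,
$$\operatorname{Var}F\le\sigma^2\,\mathbb E|\nabla F|^2.\tag{2}$$
On $SO(n)$, these are the standard concentration and Poincaré inequalities for Ricci curvature $(n-2)/4$. They go back to Gromov–Milman and Lichnerowicz; see [Le] or the appendix.

They pass to $M$ as follows. Fix $A_0\in W$ and $P_0\in G$. Since $d<n$, the maps $Q\mapsto A=QA_0$ and $Q\mapsto P=QP_0Q^T$ send Haar measure on $SO(n)$ to the uniform measures. Their differentials send a tangent vector $XQ$, with $X$ skew, to
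$$XA\qquad\text{and}\qquad XP-PX=(I-P)XP-PX(I-P).$$
Both have norm at most $|X|=|XQ|$. So the maps are $1$-Lipschitz, and (1) and (2) hold on $W$ and $G$.

## 3. Proof of (a) and (b)

**Proposition.** *In either setting, suppose $\mathbb Ef=0$. Then for every $u>0$,*
$$\mathbb P\big(f^2\ge e^2m(u)\big)\le e^{-u/2},\qquad\text{where}\quad m(u)=\sigma^2a_1^2+\sum_{\ell=1}^k(\sigma^2u)^\ell a_\ell^2 .\tag{3}$$

*Proof.* Put $g_0=|f|$ and $g_k\equiv a_k$. In the intrinsic setting put $g_1=|\nabla f|$. In the Euclidean setting put $g_\ell=\|f^{(\ell)}\|_{\rm op}$ for $0<\ell<k$.

Along a unit speed geodesic $\gamma$ in $M$, each $g_\ell^2$ is Lipschitz and
$$|(g_\ell^2)'|\le2g_\ell\, g_{\ell+1}\quad\text{almost everywhere},\qquad 0\le\ell<k.$$
In the intrinsic setting, this follows from $(f^2)'=2f\langle\nabla f,\dot\gamma\rangle$ and $(|\nabla f|^2)'=2\langle\nabla f,f''\dot\gamma\rangle$. In the Euclidean setting, the derivative of $f^{(\ell)}\circ\gamma$ has operator norm at most $g_{\ell+1}$, so the triangle inequality gives $|g_\ell'|\le g_{\ell+1}$.

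Let $r=\sigma\sqrt u$ and
$$H=\sum_{\ell=0}^kr^{2\ell}g_\ell^2>0 .$$
Using $2xy\le x^2+y^2$, we get along $\gamma$
$$|H'|\le\sum_{\ell<k}2r^{2\ell}g_\ell\, g_{\ell+1}\le\frac1r\sum_{\ell<k}\big(r^{2\ell}g_\ell^2+r^{2\ell+2}g_{\ell+1}^2\big)\le\frac2r\,H .$$
Hence $\log H$ is $(2/r)$-Lipschitz on $M$. Jensen's inequality and (1) give
$$\mathbb P\big(H\ge e^2\,\mathbb EH\big)\le\mathbb P\big(\log H\ge\mathbb E\log H+2\big)\le e^{-u/2}.$$
By (2), $\mathbb Ef^2\le\sigma^2a_1^2$, so $\mathbb EH\le m(u)$. Since $f^2\le H$, (3) follows. ∎

**Proof of (a).** Put $Y=|f|^{2/k}/(e\sigma^2)$. We claim that
$$\mathbb P(Y\ge1+u)\le e^{-u/2}\qquad(u>0).$$
For $k\ge2$ this follows from (3), because the hypothesis gives
$$e^2m(u)\le e^2\sigma^{2k}(1+u+\dots+u^k)\le\big(e\sigma^2(1+u)\big)^k .$$
For $k=1$, the function $f$ is $1$-Lipschitz, and (1) for $\pm f$ bounds the probability by $2e^{-e(1+u)/2}\le e^{-u/2}$.

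Integrating the tail,
$$\mathbb Ee^{Y/8}\le e^{1/8}\Big(1+\frac18\int_0^\infty e^{u/8}e^{-u/2}\,du\Big)=\frac43\,e^{1/8}<2 .\qquad∎$$

**Proof of (b).** For $k=1$, apply (1) to $\pm f$. For $k\ge2$, put
$$u=\frac1{16\sigma^2}\min_{1\le\ell\le k}(t/a_\ell)^{2/\ell}.$$
We must show that $\mathbb P(|f|\ge t)\le2e^{-u/2}$. This is trivial if $u\le1$, so let $u>1$.

By the choice of $u$, we have $(\sigma^2u)^\ell a_\ell^2\le16^{-\ell}t^2$ for each $\ell$. In particular $\sigma^2a_1^2\le t^2/16$. Therefore
$$e^2m(u)\le e^2\Big(\frac1{16}+\frac1{15}\Big)t^2<t^2,$$
and (3) gives the bound. ∎

## 4. Proof of (c)

As in [GS], we apply the Poincaré inequality to the entries of a centred matrix-valued function. If $U:W\to\mathbb R^{n\times d}$ is $C^1$ and $\mathbb EU=0$, then (2) with $\sigma^2=4/(n-2)$ gives
$$\frac{n-2}4\,\mathbb E|U|^2\le\mathbb E\sum_Z|\partial_ZU|^2.\tag{4}$$
Here $Z$ runs over an orthonormal basis of $T_AW=\{Z:A^TZ\text{ is skew}\}$.

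We also use that, for a fixed matrix $B$ and an orthonormal family of matrices $Z$ with $d$ columns,
$$\sum_Z|BZ|^2\le d\,|B|^2.\tag{5}$$
Indeed, the right side is the squared Hilbert–Schmidt norm of the map $Z\mapsto BZ$, as one sees on matrix units.

Write $V=\nabla f$ and $\operatorname{sym}B=(B+B^T)/2$.

**Stiefel case.** Take $U=V$. The tangential part of $\partial_ZV$ is $f''Z$. Its normal part is
$$A\operatorname{sym}(A^T\partial_ZV)=-A\operatorname{sym}(Z^TV),$$
where we differentiated $\operatorname{sym}(A^TV)=0$. So $|\partial_ZV|^2\le|f''Z|^2+|V^TZ|^2$, and (5) gives
$$\sum_Z|\partial_ZV|^2\le\|f''\|_{\rm HS}^2+d|V|^2 .$$
Now (4) is (c) with $\kappa=4$.

**Grassmann case.** Take $U(A)=V(P)A$, where $P=AA^T$. Since $U(-A)=-U(A)$, we have $\mathbb EU=0$ automatically.

The space $T_PG$ consists of the symmetric matrices whose diagonal blocks, relative to $P$ and $I-P$, vanish. These are the matrices
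$$S_Z=ZA^T+AZ^T\quad\text{with }A^TZ=0.$$
They satisfy $S_ZA=Z$ and $|S_Z|^2=2|Z|^2$. In particular,
$$A^TU=0,\qquad V=S_U,\qquad|V|^2=2|U|^2 .$$
Choose the orthonormal basis of $T_AW$ from vectors of the following two kinds.

* **$Z=A\Omega$ with $\Omega$ skew.** Since $U(Ae^{t\Omega})=U(A)e^{t\Omega}$, we have $\partial_ZU=U\Omega$. By (5), these vectors contribute at most $d|U|^2$ to the sum in (4).

* **$Z$ with $A^TZ=0$.** Here $\partial_ZU=(\partial_{S_Z}V)A+VZ$, and $VZ=AU^TZ$. Hence
$$(I-P)\,\partial_ZU=(I-P)(\partial_{S_Z}V)A=(f''S_Z)A .$$
Differentiating $A^TU=0$ gives $A^T\partial_ZU=-Z^TU$. Thus
$$|\partial_ZU|^2=\tfrac12|f''S_Z|^2+|U^TZ|^2 .$$
The matrices $S_Z/\sqrt2$ form an orthonormal basis of $T_PG$. By (5), these vectors contribute at most $\|f''\|_{\rm HS}^2+d|U|^2$.

Since $P$ is uniform on $G$ when $A$ is uniform on $W$, (4) becomes
$$\frac{n-2}8\,\mathbb E|V|^2\le\mathbb E\|f''\|_{\rm HS}^2+d\,\mathbb E|V|^2 .$$
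This is (c) with $\kappa=8$, and the theorem is proved. ∎

## Appendix. Proof of (1) and (2) on $SO(n)$

This is the classical Bochner argument, included for completeness.

Let $E_{ij}=(e_ie_j^T-e_je_i^T)/\sqrt2$. Those with $i<j$ form an orthonormal basis $(E_\alpha)$ of the skew matrices. Put $D_\alpha w(Q)=\frac d{dt}w(Qe^{tE_\alpha})|_{t=0}$. Then $|\nabla w|^2=\sum_\alpha(D_\alpha w)^2$. The Laplacian $\Delta=\sum_\alpha D_\alpha^2$ commutes with each $D_\alpha$, because translations are isometries.

For distinct $i,j,l$ we have $[E_{ij},E_{jl}]=E_{il}/\sqrt2$, and basis elements with disjoint indices commute. So each basis element, multiplied by $\pm1/\sqrt2$, is the commutator of exactly $2(n-2)$ ordered pairs. Keeping only the antisymmetric part of the matrix $(D_\alpha D_\beta w)$, we get
$$\sum_{\alpha,\beta}(D_\alpha D_\beta w)^2\ge\frac14\sum_{\alpha,\beta}([D_\alpha,D_\beta]w)^2=\frac{n-2}4|\nabla w|^2\ge\sigma^{-2}|\nabla w|^2 .$$

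Let $F$ be smooth with mean zero. As $SO(n)$ is compact and connected, there is a smooth $w$ with $-\Delta w=F$. Then
$$\tfrac12\Delta|\nabla w|^2=\sum_{\alpha,\beta}(D_\alpha D_\beta w)^2-\langle\nabla w,\nabla F\rangle\ge\sigma^{-2}|\nabla w|^2-|\nabla w||\nabla F| .$$

Integrating this and using Cauchy–Schwarz gives $\|\nabla w\|_2\le\sigma^2\|\nabla F\|_2$. Hence
$$\mathbb EF^2=\mathbb E\langle\nabla w,\nabla F\rangle\le\sigma^2\,\mathbb E|\nabla F|^2 .$$

Evaluating it instead at a maximum point of $|\nabla w|$ gives $\|\nabla w\|_\infty\le\sigma^2L$ when $F$ is $L$-Lipschitz. Hence, for $\lambda\ge0$,
$$\frac d{d\lambda}\mathbb Ee^{\lambda F}=\mathbb E\big[Fe^{\lambda F}\big]=\lambda\,\mathbb E\big[\langle\nabla w,\nabla F\rangle e^{\lambda F}\big]\le\lambda\sigma^2L^2\,\mathbb Ee^{\lambda F},$$
so $\mathbb Ee^{\lambda F}\le e^{\lambda^2\sigma^2L^2/2}$.

Both estimates extend to nonsmooth $F$ by convolution with a smooth approximate identity on the group. This does not increase Lipschitz constants, and it converges uniformly, and in $C^1$ when $F$ is $C^1$. The first estimate is (2). The second gives (1) by Markov's inequality with $\lambda=\sqrt u/(\sigma L)$. ∎
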